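\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amssymb,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}

\begin{document}

\title[A short proof of the theorem of Tits type]{A short proof of the theorem of Tits type for automorphism groups of projective varieties}
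\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's theorem of Tits type for automorphism groups of projective varieties in arbitrary characteristic. The Hodge index theorem and quasi-nef sequences are replaced by an elementary fact: among $n+1$ nef classes on an $n$-dimensional variety, one is dominated by a fixed multiple of the sum of the others.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\noindent
By a theorem of Tits \cite{Tits72}, a finitely generated linear group without non-abelian free subgroups is virtually solvable, that is, some subgroup of finite index is solvable.
For automorphism groups, the dimension of the underlying space imposes a further restriction.
Dinh and Sibony \cite{DS04} showed that a commutative group of automorphisms of a compact K\"ahler $n$-fold has rank at most $n-1$ modulo its elements of null entropy.
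Keum, Oguiso and Zhang \cite{KOZ09} conjectured an extension to solvable groups, and Zhang \cite{Zhang09} proved it; see also \cite{CWZ14} and the survey \cite{Dinh12}.
Hu \cite{Hu20} then treated all projective varieties in all characteristics.
The purpose of this paper is to give a simpler proof of Hu's theorem.

We fix an algebraically closed field $\Bbbk$ of any characteristic.
Varieties over $\Bbbk$ are reduced and irreducible, but need not be normal.
For a projective variety $X$, we write $\Aut^0(X)$ for the group of $\Bbbk$-points of the reduced neutral component of its automorphism group scheme.

\begin{theorem}[{\cite[Theorem~1.1]{Hu20}}]\label{thm-Tits}
Let $G \le \Aut(X)$ be a group with no non-abelian free subgroup, where $X$ is a projective variety and $n = \dim X \ge 2$.
\begin{enumerate}[{\em (1)}]
\item\label{ass1} Some subgroup $G_1 \le G$ of finite index has the following properties: its image $G_1|_{\NS_\bR(X)}$ is solvable and Z-connected, its elements of null entropy form a normal subgroup $N(G_1)$, and $G_1/N(G_1) \simeq \bZ^r$ with $r \le n-1$.
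\item\label{ass2} If $G^0 \coloneqq G \cap \Aut^0(X)$ is finitely generated, then $G$ is virtually solvable.
\end{enumerate}
\end{theorem}

Here $\NS_\bR(X)$ and $\NS_\bC(X)$ are the N\'eron--Severi group tensored with $\bR$ and $\bC$, and automorphisms act on them by pullback.
A subgroup of $\GL(\NS_\bR(X))$ is {\it Z-connected} if it has connected Zariski closure in $\GL(\NS_\bC(X))$.
The {\it first dynamical degree} $d_1(g)$ of $g\in\Aut(X)$ is the spectral radius of $g^*$ on $\NS_\bR(X)$, and $g$ has {\it null entropy} if $d_1(g) = 1$.

The difficult part of the theorem is the bound $r \le n-1$.
The proofs in \cite{Zhang09, Dinh12, Hu20} apply the Lie--Kolchin theorem for cones of \cite{KOZ09} in one codimension after another, to build a quasi-nef sequence of classes whose products are common eigenvectors.
A mixed Hodge index theorem is then used to compare these products with the eigenvectors of individual automorphisms.
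For singular varieties in positive characteristic, Hu first has to develop these tools, together with the higher dynamical degrees.
We need none of them, and our argument takes place in $\NS_\bR(X)$.
Its geometric input is the following statement, which follows from Siu's inequality by a pigeonhole argument.

\begin{proposition}\label{prop-dom}
Let $X$ be a projective variety of dimension $n \ge 2$, and put $c = n^n+1$.
For any nef classes $D_0, \dots, D_n \in \NS_\bR(X)$, there is an index $j$ such that
$c \sum_{i \ne j} D_i - D_j$
is pseudo-effective.
\end{proposition}

The rest is linear algebra.
We put $G_1$ in triangular form and, for each $g \in G_1$, choose a nef eigenvector for the eigenvalue $d_1(g)$ as low as possible in the invariant flag.
Proposition~\ref{prop-dom} shows that at most $n$ levels of the flag occur.
So $d_1$ is the maximum of the moduli of at most $n$ characters, and the rank bound follows.

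\begin{remark}
(1) Such a formula for $d_1$ is implicit in \cite{Zhang09} and \cite[\S3]{Hu20}; the contribution of this paper is its derivation from Proposition~\ref{prop-dom}.
Taking logarithms of characters, and deducing discreteness from integrality, goes back to \cite{DS04}.
Siu's inequality \cite{Siu93} is a familiar tool for estimating degrees of rational maps; see, for example, \cite{Dang20}.
The choice of a largest intersection number in \S\ref{subsec-Siu} is analogous to the choice of a largest determinant in Auerbach's lemma.

(2) For the assertion~(\ref{ass2}) we follow the existing argument of \cite{CWZ14, Dinh12, Hu20}, which is already short.
We do not discuss the refinements involving the Kodaira dimension in \cite[\S4]{Hu20}.
\end{remark}

In Section~\ref{sec-prelim} we recall the nef and pseudo-effective cones, prove Siu's inequality and Proposition~\ref{prop-dom}, and state the classical theorems that we quote.
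Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-Tits}.

\section{Preliminaries}\label{sec-prelim}

\noindent
From now on, $X$ is a projective variety of dimension $n \ge 2$, and $V \coloneqq \NS_\bR(X)$.
All divisors are Cartier.
Our references for divisors and intersection numbers are \cite{Kleiman66, Lazarsfeld04}.

\subsection{Positive cones}\label{subsec-cones}

The space $V$ is finite-dimensional and is the space of $\bR$-divisors modulo numerical equivalence.
The {\it nef cone} $\Nef(X) \subset V$ is the closure of the ample cone.
It is convex, spans $V$, and is {\it salient}, i.e., it contains no line.
The {\it pseudo-effective cone} $\Eff(X) \subset V$ is the closed convex cone generated by effective divisors.
Both cones are invariant under $\Aut(X)$.

Every $g \in \Aut(X)$ acts bijectively on the lattice $\NS(X)/\text{torsion}$.
Hence $g^*|_V$ has integral characteristic polynomial and determinant $\pm 1$.
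It follows that
\begin{equation}\label{eq-d1}
d_1(g) \ge 1, \text{ with equality if and only if all eigenvalues of $g^*|_V$ have modulus $1$.}
\end{equation}

The next two lemmas are well known. We include their proofs, which work in every characteristic.

\begin{lemma}\label{lem-salient}
If $L \in V$ is nef and non-zero, then $-L$ is not pseudo-effective.
\end{lemma}

\begin{proof}
Choose an irreducible curve $C$ with $L \cdot C > 0$, and a very ample divisor $H$ such that $\sI_C(H)$ is globally generated.
A general member of $|H|$ through $C$ does not contain a given subvariety of dimension at least $2$.
Intersecting $X$ successively with $n-1$ such members, we therefore represent $H^{n-1}$ by an effective $1$-cycle having $C$ as a component.
Thus $L \cdot H^{n-1} \ge L \cdot C > 0$, whereas $E \cdot H^{n-1} \ge 0$ for all $E \in \Eff(X)$.
\end{proof}

\subsection{Siu's inequality and domination}\label{subsec-Siu}

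\begin{lemma}[{Siu; cf.~\cite[Theorem~2.2.15]{Lazarsfeld04}}]\label{lem-Siu}
If $A$ and $B$ are very ample divisors with $A^n > n\, A^{n-1} \cdot B$, then $A - B$ is pseudo-effective.
\end{lemma}

\begin{proof}
Fix $Z \in |B|$ and a section $s$ of $\sO_X(B)$ which vanishes at no associated point of $Z$.
For $i \ge 0$, multiplication by $s^i$ embeds $\sO_Z(mA - iB)$ into $\sO_Z(mA)$.
So the exact sequences
\[
0 \to \sO_X(mA - (i+1)B) \to \sO_X(mA - iB) \to \sO_Z(mA - iB) \to 0, \qquad 0 \le i < m,
\]
together with the leading terms of the Hilbert polynomials of $X$ and $Z$, give
\[
h^0(\sO_X(mA - mB)) \ge h^0(\sO_X(mA)) - m\, h^0(\sO_Z(mA))
= \frac{A^n - n\, A^{n-1} \cdot B}{n!}\, m^n + O(m^{n-1}).
\]
This is positive for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dom}]
The tuples $(D_0, \dots, D_n)$ satisfying the conclusion form a finite union of closed cones in $V^{n+1}$.
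By approximating with rational ample classes and multiplying by a common integer, we may thus assume that all $D_i$ are very ample divisors.

Let $M > 0$ be the largest of the intersection numbers $D_{i_1} \cdots D_{i_n}$, where repeated indices are allowed.
A product attaining $M$ has only $n$ factors, so it omits some $D_j$.
Put $S = \sum_{i \ne j} D_i$.
The expansion of $S^n$ has positive terms, one of which is $M$.
The expansion of $S^{n-1} \cdot D_j$ has $n^{n-1}$ terms, each at most $M$.
Hence
\[
(cS)^n \ge c^n M > c^{n-1} n^n M \ge n\, (cS)^{n-1} \cdot D_j,
\]
and $cS - D_j$ is pseudo-effective by Lemma~\ref{lem-Siu}.
\end{proof}

\subsection{Classical results}\label{subsec-classical}

We shall use the Lie--Kolchin theorem, according to which a connected solvable algebraic subgroup of $\GL_N(\bC)$ preserves a complete flag in $\bC^N$, and the three results below.
The last one is needed only for the assertion~(\ref{ass2}).

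\begin{theorem}[{Perron--Frobenius for cones \cite{Birkhoff67}}]\label{thm-PF}
Let $P$ be a salient closed convex cone spanning a non-zero finite-dimensional real vector space $W$.
If $T \colon W \to W$ is linear and $T(P) \subseteq P$, then the spectral radius of $T$ is an eigenvalue, with an eigenvector in $P$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1 and Corollary~1]{Tits72}}]\label{thm-linear}
Let $\Gamma$ be a subgroup of $\GL_N(F)$, for a field $F$, with no non-abelian free subgroup.
If $F$ has characteristic zero, or if $\Gamma$ is finitely generated, then $\Gamma$ is virtually solvable.
\end{theorem}

\begin{theorem}\label{thm-Aut0}
\begin{enumerate}[{\em (1)}]
\item {\em (See \cite[Remark~2.6]{MZ18}.)} The stabilizer in $\Aut(X)$ of the numerical class of an ample divisor contains $\Aut^0(X)$ with finite index.
\item {\em (See \cite[Theorem~1]{Brion17}.)} Every algebraic group over $\Bbbk$ has a commutative normal subgroup scheme with affine quotient.
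In particular, there is a homomorphism $\Aut^0(X) \to \GL_N(\Bbbk)$ with commutative kernel, for some $N$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm-Tits}}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-Tits}(\ref{ass1})]
We proceed in four steps.

\begin{step}\label{step-flag}
We first pass to triangular form.
Let $\Gamma$ be the image of $G$ in $\GL(\NS_\bC(X))$.
Free subgroups of a quotient can be lifted, so $\Gamma$ is virtually solvable by Theorem~\ref{thm-linear}.
Hence the neutral component $\overline{\Gamma}{}^0$ of its Zariski closure $\overline\Gamma$ is solvable.
Let $G_1 \le G$ be the inverse image of $\overline{\Gamma}{}^0$, a subgroup of finite index.
Since $\overline{\Gamma}{}^0$ is open in $\overline\Gamma$, the image of $G_1$ is dense in $\overline{\Gamma}{}^0$.
Thus $G_1|_V$ is solvable and Z-connected.

By the Lie--Kolchin theorem, $G_1$ preserves a complete flag
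\[
0 = F_0 \subset F_1 \subset \dots \subset F_\rho = \NS_\bC(X).
\]
Let $\chi_\ell \colon G_1 \to \bC^*$ be the character by which $G_1$ acts on $F_\ell/F_{\ell-1}$.
The eigenvalues of $g^*|_V$ are then $\chi_1(g), \dots, \chi_\rho(g)$.
\end{step}

\begin{step}\label{step-level}
We attach a level in this flag to each element of $G_1$.
Let $W_\ell \subseteq V$ be the real span of the salient closed convex cone $\Nef(X) \cap F_\ell$.
These cones and their spans are $G_1$-invariant, and
\[
0 = W_0 \subseteq W_1 \subseteq \dots \subseteq W_\rho = V.
\]
For $g \in G_1$, let $\ell(g)$ be the least $\ell$ such that $g^*|_{W_\ell}$ has spectral radius $d_1(g)$.
(The spectral radius on the zero space is taken to be $0$, so $\ell(g) \ge 1$.)
Theorem~\ref{thm-PF} provides a class
\[
0 \ne L_g \in \Nef(X) \cap F_{\ell(g)} \quad \text{with} \quad g^* L_g = d_1(g) L_g .
\]
By the minimality of $\ell(g)$, this class is not in $W_{\ell(g)-1}$.
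Being nef, it is then not in $F_{\ell(g)-1}$ either.
Its image in $F_{\ell(g)}/F_{\ell(g)-1}$ is therefore non-zero, which gives
\begin{equation}\label{eq-level}
\chi_{\ell(g)}(g) = d_1(g).
\end{equation}
\end{step}

\begin{step}\label{step-count}
We claim that the set $I \coloneqq \{\ell(g) : g \in G_1\}$ has at most $n$ elements.
Otherwise, there are $g_0, \dots, g_n \in G_1$ with $\ell(g_0) < \dots < \ell(g_n)$.
Put
\[
L_j \coloneqq L_{g_j}, \qquad T_j \coloneqq d_1(g_j)^{-1} g_j^*, \qquad U_j \coloneqq W_{\ell(g_j)-1}.
\]
Then $T_j L_j = L_j$, and $L_i \in U_j$ whenever $i < j$.
The spectral radius of $T_j$ is $1$ on $V$ and less than $1$ on $U_j$.
Choose $0 < \theta < 1$ such that, for every $j$, the spectral radius of $T_j|_{U_j}$ is less than $\theta^n$.
Then
\begin{equation}\label{eq-decay}
\lim_{m \to \infty} (\theta^{i-j} T_j)^m L_i = 0 \quad \text{for all } i \ne j.
\end{equation}
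Indeed, if $i > j$, then $\theta^{i-j} T_j$ has spectral radius $\theta^{i-j} < 1$ on $V$.
If $i < j$, then $L_i \in U_j$, and the spectral radius of $\theta^{i-j} T_j$ on $U_j$ is less than $\theta^{n+i-j} \le 1$.

For each $m \ge 1$, apply Proposition~\ref{prop-dom} to the nef classes $\theta^{im} L_i$ with $0 \le i \le n$.
Some index $j$ occurs for infinitely many $m$, and for these $m$ we have
\[
c \sum_{i \ne j} \theta^{im} L_i - \theta^{jm} L_j \in \Eff(X).
\]
The operator $(\theta^{-j} T_j)^m$ preserves $\Eff(X)$. Applying it, we get
\[
c \sum_{i \ne j} (\theta^{i-j} T_j)^m L_i - L_j \in \Eff(X).
\]
Since $\Eff(X)$ is closed, \eqref{eq-decay} yields $-L_j \in \Eff(X)$.
This contradicts Lemma~\ref{lem-salient} and proves the claim.
\end{step}

\begin{step}\label{step-lattice}
Consider the homomorphism
\[
\psi \colon G_1 \to \bR^I, \qquad g \mapsto \big(\log |\chi_\ell(g)|\big)_{\ell \in I}.
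\]
By \eqref{eq-level}, the largest coordinate of $\psi(g)$ is $\log d_1(g)$.
Together with \eqref{eq-d1}, this shows that $\ker\psi = N(G_1)$.
In particular, $N(G_1)$ is a normal subgroup.

If $\psi(g)$ stays in a bounded set, then $d_1(g)$ is bounded, and so are the integer coefficients of the characteristic polynomial of $g^*|_V$.
Only finitely many such polynomials occur, and hence only finitely many values of $\psi(g)$.
So $\psi(G_1)$ is discrete, and $G_1/N(G_1) \simeq \bZ^r$ with $r \le |I| \le n$.
If $r = n$, then $\psi(G_1)$ is a lattice of full rank in $\bR^I$, so it contains a point all of whose coordinates are negative.
This is impossible because $d_1(g) \ge 1$ for all $g$.
Therefore $r \le n-1$. \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Tits}(\ref{ass2})]
By Theorem~\ref{thm-Aut0}(2), the quotient of $G^0$ by a commutative normal subgroup is linear.
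This quotient is finitely generated and has no non-abelian free subgroup.
By Theorem~\ref{thm-linear} it is virtually solvable, and hence so is $G^0$.
Let $K \le G_1$ be the kernel of the action of $G$ on $V$.
By Theorem~\ref{thm-Aut0}(1), $K \cap G^0$ has finite index in $K$, so $K$ is virtually solvable as well.

We finish as in \cite[Lemma~5.5]{Dinh12}.
Among the solvable normal subgroups of finite index in $K$, let $R$ have the least index.
For $g \in G$, the product $R \cdot gRg^{-1}$ is again a solvable normal subgroup of $K$, so it equals $R$.
Thus $R$ is normal in $G$.
Let $G_2$ be the kernel of the conjugation action of $G_1$ on the finite group $K/R$.
Then $G_2$ has finite index in $G$.
In the chain of normal subgroups
\[
G_2 \cap R \ \subseteq \ G_2 \cap K \ \subseteq \ G_2,
\]
the first group is solvable, the first quotient embeds in the center of $K/R$, and the second quotient embeds in the solvable group $G_1|_V$.
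Hence $G_2$ is solvable.
\end{proof}

\end{document}
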